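\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\rw}{\operatorname{rw}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of an affine plank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A40; Secondary 52C17}

\begin{document}

\begin{abstract}
Bang's \emph{affine plank conjecture} asserts that the relative widths of planks covering a convex body in $\R^d$ add up to at least one.
Bakaev and Yehudayoff proved that they add up to at least $2/(1+\sqrt d)$.
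We give a short, self-contained proof of their bound.
A trace identity takes the place of John's theorem, and one reflection takes the place of their planar computation.
\end{abstract}

\maketitle

\section*{Introduction}

The study of plank coverings goes back to a question of Tarski \cite{tarski} from 1932:
{\em can several planks cover a convex body using less total width than a single plank needs?}
Bang \cite{bang} showed that they cannot.

We write $|\cdot|$ for the Euclidean norm. The plank with normal $u\in\Sph^{d-1}$, position $t\in\R$ and $\width(P)=w$ is the set
\[
P=\{x\in\R^d: |\langle x,u\rangle-t|\le w/2\}.
\]
We take $w>0$. This loses nothing below, since a hyperplane lies in arbitrarily thin planks.
For a convex body $K\subset\R^d$ (compact, convex, with interior points), the width in direction $u$ is
\[
w_K(u):=\max\{\langle a,u\rangle: a\in K-K\}.
\]

\begin{theorem}[Bang]
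Planks that cover a convex body $K$ have total width at least $\min_{u\in\Sph^{d-1}}w_K(u)$.
\end{theorem}

Bang went on to ask for an affine-invariant version, in which a plank $P$ with normal $u$ is measured by its relative width
\[
\rw_K(P):=\frac{\width(P)}{w_K(u)}.
\]

\begin{conjecture}[Bang's affine plank conjecture]
Every covering of a convex body $K$ by planks $P_1,\dots,P_m$ satisfies $\sum_i\rw_K(P_i)\ge1$.
\end{conjecture}

Ball \cite{ball} settled the centrally symmetric case, and Akopyan and Polyanskii \cite{AP} recently gave a short proof of his theorem. The general case is open; see \cite{verreault} for a survey.
Ball's theorem leads to the lower bound $2/(1+d)$ for arbitrary bodies (see \cite{CM}), which Bakaev and Yehudayoff \cite{BY} improved to $2/(1+\sqrt d)$.
They start from a form of Bang's theorem involving chord lengths and put the difference body of $K$ in John's position.
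They then compare chord length with width in every direction, by passing to a planar section, locating a tangent to a circle, and minimizing the resulting expression.

We reprove their result as Theorem~\ref{th:main}.
We keep their starting point, and include its proof.
After that, chord length and width only have to be compared \emph{on average over the given planks}.
For this an explicit linear map suffices, so no extremal ellipsoid is needed, and the comparison becomes a triangle inequality.
The proof uses nothing beyond linear algebra and the Cauchy--Schwarz inequality.

The individual tools are known.
Applying Bang's argument after a linear map adapted to the planks is an idea of Ball \cite{ball}; see also \cite{AP,BP}.
Our map puts a finite set of vectors in isotropic position, and we use this position much as one uses John's decomposition of the identity \cite[Lecture 3]{lectures}.
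The reflection is the one in a standard proof of Buzano's inequality \cite{buzano}.

\section*{The lower bound}

Throughout, the convex body $K\subset\R^d$ is covered by the planks
\[
P_i=\{x: |\langle x,u_i\rangle-t_i|\le w_i/2\},\qquad u_i\in\Sph^{d-1},\quad i=1,\dots,m,
\]
and $\|\cdot\|$ is the norm whose unit ball is $K-K$.
Thus $1/\|u_i\|$ is the length of a longest chord of $K$ parallel to $u_i$.

The first lemma and its proof are essentially Bang's \cite{bang}; for this formulation see \cite{gardner} and \cite[Lemma 5]{BY}.

\begin{lemma}\label{lem:bang}
We have $s:=\sum_i w_i\|u_i\|\ge1$.
\end{lemma}

\begin{proof}
Since $u_i/\|u_i\|\in K-K$, the body $K$ contains a pair of points $c_i\pm u_i/(2\|u_i\|)$.
Pick one point from each pair, and average with the weights $w_i\|u_i\|/s$.
This shows that $K$ contains all the points
\[
x_\varepsilon=c+\sum_i\varepsilon_i\delta_iu_i,\qquad \varepsilon\in\{\pm1\}^m,
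\]
where $\delta_i:=w_i/(2s)$ and $c$ does not depend on $\varepsilon$.
Choose $\varepsilon$ to maximize $|x_\varepsilon|^2-2\sum_i\varepsilon_i\delta_it_i$, and let $P_j$ be a plank containing $x_\varepsilon$.
Reversing the sign $\varepsilon_j$ changes the maximized quantity by
\[
4\delta_j\bigl(\delta_j-\varepsilon_j(\langle x_\varepsilon,u_j\rangle-t_j)\bigr)\le0 .
\]
Hence $\delta_j\le|\langle x_\varepsilon,u_j\rangle-t_j|\le w_j/2$, that is, $s\ge1$.
\end{proof}

The second lemma is the averaged comparison.

\begin{lemma}\label{lem:average}
Suppose that $a_1,\dots,a_m\in K-K$ and positive weights $\lambda_1,\dots,\lambda_m$ with sum $1$ satisfy $\sum_i\lambda_ia_ia_i^{\top}=I$. Then
\[
\sum_i\lambda_i\langle a_i,u_i\rangle\|u_i\|\le\frac{1+\sqrt d}{2}.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{theorem}[Bakaev--Yehudayoff]\label{th:main}
Every covering of a convex body $K\subset\R^d$ by planks $P_1,\dots,P_m$ satisfies
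\[
R:=\sum_{i=1}^m\rw_K(P_i)\ge\frac{2}{1+\sqrt d}.
\]
\end{theorem}

\begin{proof}
Choose $a_i\in K-K$ with $\langle a_i,u_i\rangle=w_K(u_i)$.
We may assume that the $a_i$ span $\R^d$: otherwise, adding an arbitrarily thin plank whose normal is orthogonal to all of them enlarges the span, and this is needed at most $d$ times.

Put $\lambda_i:=\rw_K(P_i)/R$, and apply the map $T:=(\sum_i\lambda_ia_ia_i^\top)^{-1/2}$ to the body, the planks and the vectors $a_i$.
The new normals are $T^{-1}u_i/|T^{-1}u_i|$, so $w_i$, $w_K(u_i)$ and $\langle a_i,u_i\rangle$ are all divided by the same number $|T^{-1}u_i|$.
We may therefore assume that $\sum_i\lambda_ia_ia_i^\top=I$.
Since $w_i=R\lambda_i\langle a_i,u_i\rangle$, Lemmas~\ref{lem:bang} and~\ref{lem:average} give
\[
1\le\sum_iw_i\|u_i\|=R\sum_i\lambda_i\langle a_i,u_i\rangle\|u_i\|\le R\cdot\frac{1+\sqrt d}{2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
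Every $v\in\R^d$ equals $\sum_i\lambda_i\langle a_i,v\rangle a_i$, and $\|a_i\|\le1$. So, by Cauchy--Schwarz,
\[
\|v\|\le\sum_i\lambda_i|\langle a_i,v\rangle|\le\Bigl(\sum_i\lambda_i\langle a_i,v\rangle^2\Bigr)^{1/2}=|v|.
\]
Let $b_i:=2\langle a_i,u_i\rangle u_i-a_i$ be the reflection of $a_i$ in the line $\R u_i$. Then $\|b_i\|\le|b_i|=|a_i|$, and hence
\begin{equation}\label{eq:reflection}
2\langle a_i,u_i\rangle\|u_i\|\le\|a_i+b_i\|\le1+|a_i|.
\end{equation}
It remains to average \eqref{eq:reflection} with the weights $\lambda_i$, using
\[
\sum_i\lambda_i|a_i|\le\Bigl(\sum_i\lambda_i|a_i|^2\Bigr)^{1/2}=\sqrt{\operatorname{tr}I}=\sqrt d.
\qedhere
\]
\end{proof}

\begin{remark}
The reflection also recovers the comparison in every direction from \cite{BY}.
Suppose that $\B\subseteq K-K\subseteq r\B$, where $\B$ is the Euclidean unit ball.
Then $\|\cdot\|\le|\cdot|$, and $|a|\le r$ for $a\in K-K$, so the argument for \eqref{eq:reflection} gives
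\[
2w_K(u)\|u\|\le1+r\qquad\text{for all }u\in\Sph^{d-1}.
\]
For $r=\sqrt d$ this is \cite[Lemma 7]{BY}.
Combined with Lemma~\ref{lem:bang}, it also yields the refinement noted there, in which $\sqrt d$ is replaced by the Banach--Mazur distance between $K-K$ and $\B$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
A.~Akopyan and A.~Polyanskii, \emph{A short proof of Ball's plank theorem}, arXiv:2609.36163 (2026).

\bibitem{BP}
E.~Bakaev and A.~Polyanskii, \emph{A sharp plank theorem for cube annuli}, arXiv:2611.00379 (2026).

\bibitem{BY}
E.~Bakaev and A.~Yehudayoff, \emph{A note on the affine plank conjecture}, arXiv:2602.20290 (2026).

\bibitem{ball}
K.~Ball, \emph{The plank problem for symmetric bodies}, Invent. Math. \textbf{104} (1991), 535--543.

\bibitem{lectures}
K.~Ball, \emph{An elementary introduction to modern convex geometry}, Flavors of Geometry, MSRI Publ., vol.~31, Cambridge Univ. Press, 1997, pp.~1--58.

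\bibitem{bang}
T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{buzano}
M.~L. Buzano, \emph{Generalizzazione della diseguaglianza di Cauchy--Schwarz}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{31} (1974), 405--409.

\bibitem{CM}
G.~R. Chambers and L.~Mouill\'e, \emph{A note on the affine-invariant plank problem}, arXiv:1604.00456 (2016).

\bibitem{gardner}
R.~J. Gardner, \emph{Relative width measures and the plank problem}, Pacific J. Math. \textbf{135} (1988), 299--312.

\bibitem{tarski}
A.~Tarski, \emph{Uwagi o stopniu r\'ownowa\.zno\'sci wielok\k{a}t\'ow}, Parametr \textbf{2} (1932), 310--314.

\bibitem{verreault}
W.~Verreault, \emph{Plank theorems and their applications: a survey}, arXiv:2203.05540 (2022).

\end{thebibliography}

\end{document}
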